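\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\e}{\varepsilon}
\newcommand{\go}{\omega}
\newcommand{\tX}{\tilde X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{The Lefschetz property after at most two symplectic blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp bound for the kernels of the Lefschetz maps of a small symplectic blow-up, valid for every centre. In particular, blowing up a Lefschetz manifold along a Lefschetz submanifold of any codimension preserves the Lefschetz property. We then prove that, in dimension at least six, two blow-ups remove all of these kernels, apart from a part in degree one which is forced by the fundamental group. One blow-up is enough when the odd Betti numbers are even. It is not enough in general, even for simply connected manifolds.
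\end{abstract}

\maketitle

\section*{Introduction}

The hard Lefschetz theorem can fail on a closed symplectic manifold. By work of Mathieu \cite{Ma} and Yan \cite{Ya}, it holds exactly when every cohomology class has a symplectically harmonic representative. We measure its failure as follows.

\vskip6pt\noindent
{\bf Lefschetz defects.} For a closed symplectic manifold $(X^{2n},\go)$ and $i\le n$, put
$$\kappa_i(X)=\dim\ker\big(\go^{n-i}:H^i(X)\to H^{2n-i}(X)\big).$$
We call $X$ {\it Lefschetz} if all these numbers vanish.
\vskip6pt

Cavalcanti \cite{Ca} studied the defects of the blow-up $\tX$ of $X^{2n}$ along a symplectic submanifold $M^{2d}$, for small values of the blow-up parameter. His main theorem \cite[Theorem 2.2]{Ca} says that $\tX$ is Lefschetz if $X$ and $M$ are and $2d<n$. He also found conditions under which a blow-up lowers $\kappa_1$ or $\kappa_{2d}$, and used them to make a six-dimensional nilmanifold Lefschetz by a single blow-up. Fern\'andez, Mu\~noz and Ugarte \cite{FMU} treated centres in $\CP^n$ which are Lefschetz only up to a given level, again with $2d<n$. Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM} applied the method in dimension eight.

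Our first result removes all three hypotheses from Cavalcanti's theorem. For every connected centre $M$ of codimension $2k\ge4$, small blow-ups satisfy
$$\kappa_i(\tX)\le\kappa_i(X)+\kappa_{i-2}(M\times\CP^{k-2}),$$
and for each $M$ and $k$ there is an $X$ for which equality holds (Theorem \ref{T:bound}). Thus $\tX$ is Lefschetz whenever $X$ and $M$ are, in every codimension.

Our main concern is how far blowing up can lower the defects, and how many blow-ups this takes. There is one evident limit. Let $\delta(X)$ be the least nullity of the forms $(u,v)\mapsto\langle uv,z\rangle$ on $H^1(X)$, for $z\in H_2(X)$. Since $H^2(\pi_1X)$ injects into $H^2(X)$, this number depends only on $\pi_1(X)$. Hence $\kappa_1\ge\delta(X)$ on every closed symplectic manifold with that fundamental group, and in particular on every blow-up of $X$; compare Gompf \cite{Go} and Lin \cite{Lin}. For every $X$ of dimension $2n\ge6$ we prove the first two statements below (Theorem \ref{T:two}). The third shows that the number two is optimal (Theorem \ref{T:one}).

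\begin{itemize}
\item {\it At most two blow-ups give a manifold with $\kappa_1=\delta(X)$ and $\kappa_i=0$ for all $i\ne1$.} If $X$ is simply connected, this manifold is Lefschetz.
\item {\it One blow-up is enough if $b_i(X)$ is even for all odd $i$ with $3\le i<n$.}
\item {\it For $n=8$ and for every $n\ge10$ there is a simply connected $X^{2n}$ which no single blow-up makes Lefschetz.}
\end{itemize}

Here a centre may have several components, of different dimensions. In the second statement one can ask neither for a connected centre nor for a Lefschetz one (Examples \ref{X:components} and \ref{X:centres}). So the leading term in the blow-up parameter, on which the argument of \cite{Ca} rests, is replaced by an exact formula involving the Segre class of the normal bundle. We then construct centres for which this class is generic.

The centres come from the asymptotically holomorphic methods of Donaldson and Auroux \cite{Do,Au97,Au01}. The idea of varying the twisting bundle to control the homology class of the zero set is due to L\^e \cite{Le}; see also \cite{BV}. We apply it on a product $X\times Y$ and project to $X$. The examples rest on theorems of Eliashberg--Murphy \cite{EMu} and Mohsen \cite{Mo}.

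Section \ref{S:blowup} contains the exact formula and Section \ref{S:bound} the inequality. The centres are constructed in Section \ref{S:centres} and used in Section \ref{S:two}. Section \ref{S:examples} gives the examples.

\section{The Lefschetz Forms of a Blow-up}\label{S:blowup}

Cohomology has real coefficients unless stated otherwise, $(X^{2n},\go)$ is closed and connected, and every pull-back of $[\go]$ is written $\go$. A {\it centre} is a closed symplectic submanifold whose components have codimension at least $4$. {\it Generic} means lying in a nonempty Zariski open set. By Poincar\'e duality, $\kappa_i(X)$ is the nullity of the {\it Lefschetz form}
$$Q_i(v,v')=\int_X\go^{n-i}vv',\qquad v,v'\in H^i(X).$$

Let $M^{2d}$ be a connected centre with normal bundle $\nu$ of complex rank $k=n-d$, and let $s=c(\nu)^{-1}=1+s_1+\dots+s_d$ be its Segre class. Let $f:\tX\to X$ be the blow-up and let $-a$ be the class dual to the exceptional divisor. For small $\e>0$, the manifold $\tX$ has a symplectic form in the class $f^*\go+\e a$. Moreover $\pi_1(\tX)=\pi_1(X)$ and
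$$H^i(\tX)=H^i(X)\oplus U^i_M,\qquad U^i_M=\bigoplus_{j=1}^{k-1}H^{i-2j}(M),$$
where $x=(v,u_1,\dots,u_{k-1})$ stands for $f^*v+\sum a^ju_j$; see \cite{McD} and \cite[\S1]{Ca}. We write $u_0=v|_M$ and
$$\bar x=u_0+u_1+\dots+u_{k-1}\in H^*(M).$$

\begin{lemma}\label{L:formula}
The Lefschetz forms of $\tX$ are
\begin{equation}\label{E:formula}
\tilde Q_i(x,x')=Q_i(v,v')-\int_M(\e+\go)^{n-i}\,s\,\bar x\,\bar x'.
\end{equation}
For a disconnected centre, one such integral is subtracted for each component.
\end{lemma}

\begin{proof}
We have $f^*v\cdot a^ju=a^j(v|_M\,u)$. The class $a$ restricts to the hyperplane class of the exceptional divisor $\mathbb P(\nu)$, so integration over the fibres gives $\int_{\tX}a^pu=-\int_Ms_{p-k}u$ for $p\ge1$. Therefore
$$\tilde Q_i(x,x')=Q_i(v,v')-\sum_{p,j,l\ge0}\binom{n-i}{p}\e^p\int_M\go^{n-i-p}s_{p+j+l-k}\,u_ju'_l .$$
For degree reasons $s_{p+j+l-k}$ may be replaced by $s$. Exceptional classes of different components have product zero.
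\end{proof}

We shall test the rank of \eqref{E:formula} at the formal value $\e=1$.

\begin{definition}
Let $M$ be a closed oriented $2d$-manifold with a map to $X$ and an even class $s$ with constant term $1$. On $H^i(X)\oplus U^i_M$ consider the form
$$\Psi_i(x,x')=\int_M(1+\go)^{n-i}s\,\bar x\,\bar x'.$$
We call $(M,s)$ {\it regular} if $\Psi_i$ is nondegenerate on $U^i_M$ for all $i<n$. The orthogonal complement of $U^i_M$ then projects isomorphically to $H^i(X)$, and $\Psi_i$ induces a form $R_i(M)$ on $H^i(X)$, the Schur complement. For a centre, $s$ is always the Segre class.
\end{definition}

\begin{lemma}\label{L:schur}
If the components $M_\alpha$ of a centre are regular and $i<n$, then for small $\e$ the defect $\kappa_i(\tX)$ is at most the nullity of $Q_i-\sum_\alpha R_i(M_\alpha)$.
\end{lemma}

\begin{proof}
At $\e=1$, the form \eqref{E:formula} is the orthogonal sum of $Q_i-\sum R_i(M_\alpha)$ and nondegenerate forms on the $U^i_{M_\alpha}$. It is polynomial in $\e$, so its nullity is no larger for all but finitely many $\e$.
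\end{proof}

\section{Blowing up in Arbitrary Codimension}\label{S:bound}

Let $h$ be the generator of $H^*(\CP^{k-2})$. The map $(u_j)\mapsto\sum h^{j-1}u_j$ identifies $U^i_M$ with $H^{i-2}(M\times\CP^{k-2})$. For $x,x'\in U^i_M$ and $c\in H^2(M)$ we have
\begin{equation}\label{E:product}
\int_M(1+c)^{n-i}\bar x\,\bar x'=\int_{M\times\CP^{k-2}}(c+h)^{n-i}xx',
\end{equation}
since both sides equal $\sum_{j,l}\binom{n-i}{k-j-l}\int_Mc^{d-i+j+l}u_ju'_l$. The right side is the Lefschetz form of the class $c+h$ at level $i-2$. It is nondegenerate if $c$ has the hard Lefschetz property, because a tensor product of $\mathfrak{sl}_2$-modules is an $\mathfrak{sl}_2$-module. The same holds with any Poincar\'e duality algebra in place of $H^*(M)$.

Combining this with a rescaling like that of \cite[Proposition 2.3]{Ca}, we get our first result.

\begin{theorem}\label{T:bound}
Let $\tX$ be the blow-up of $X$ along a connected centre $M$ of codimension $2k$. For small $\e$ and all $i\le n$,
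$$\kappa_i(\tX)\le\kappa_i(X)+\kappa_{i-2}(M\times\CP^{k-2}).$$
Equality holds for $M\times\{pt\}\subset X=M\times\CP^k$. If $M$ is Lefschetz then $\kappa_i(\tX)\le\kappa_i(X)$ for all $i$, and if $X$ is Lefschetz too then so is $\tX$.
\end{theorem}

\begin{proof}
Let $W\subset H^i(X)$ be a complement to the kernel of $Q_i$. Restrict \eqref{E:formula} to $W\oplus U^i_M$. The term containing $s_tu_ju'_l$ carries the factor $\e^{k+t-j-l}$. Replace $u_j$ by $\e^{j-k/2}u_j$ for $j\ge1$. The factor becomes $\e^t$ if $j,l\ge1$, and is $O(\e^{k/2})$ otherwise. As $\e\to0$, the rescaled form tends to the orthogonal sum of $Q_i|_W$ and minus the form \eqref{E:product} with $c=\go$. For small $\e$ the rank of $\tilde Q_i$ is therefore at least the sum of the ranks of these two forms. This is the inequality. Its last term vanishes if $M$ is Lefschetz.

The blow-up of $\CP^k$ at a point is K\"ahler. As a graded module over its symplectic class, its cohomology is therefore $H^*(\CP^k)\oplus H^{*-2}(\CP^{k-2})$. Tensoring with $H^*(M)$ gives the case of equality.
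\end{proof}

\section{Generic Centres}\label{S:centres}

From now on $n\ge3$. Our centres will come from submanifolds of a product $Z=X\times Y$. The factor $Y$ supplies cohomology classes which pair with those of $X$.

\subsection{An Auxiliary Manifold}

\begin{lemma}\label{L:aux}
There are a closed connected symplectic manifold $Y'$, with $b_1(Y')\ge\dim H^*(X)$, and a class $c\in H^2(Y')$ with the following property. If $Z$ is $X\times Y'$ or $X\times Y'\times T^2$, and $d\le n$, then for generic $\mu\in H_{2d}(Z)$
\begin{equation}\label{E:G}
(u,u')\mapsto\mu(c^{d-l}uu')\ \text{ is nondegenerate on } H^l(Z)\text{ for all }0\le l\le d.
\end{equation}
\end{lemma}

\begin{proof}
Call a cohomology algebra $\cH$ {\it $l$-good} if for each $j\le l$ there is a functional $\lambda_j$ on $\cH^{2j}$ such that $\lambda_j(uu')$ is nondegenerate on $\cH^j$.

{\it Step 1. If $\cH$ is $l$-good, $\deg h=2$ and $q\ge l$, then $\cH[h]/(h^{q+1})$ is $l$-good.} Fix $j\le l$ and a number $\tau>0$. In degree $2j$ put
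$$\lambda(h^{2t}y)=\tau^{2t^2}\lambda_{j-2t}(y),\qquad\lambda(h^{2t+1}y)=0 .$$
Rescale the summand $h^t\cH^{j-2t}$ by $\tau^{-t^2}$. The $(t,t')$ block of the form $\lambda(uu')$ is then a constant times $\tau^{-(t-t')^2/2}$. The diagonal blocks are nondegenerate, so the form is nondegenerate for large $\tau$.

{\it Step 2. Suppose $\cH$ is $(l-1)$-good and has even odd Betti numbers. If $Y_l\subset\CP^{l+1}$ is a smooth hypersurface of large degree, then $\cH\otimes H^*(Y_l)$ is $l$-good.} Write $H^*(Y_l)=\R[h]/(h^{l+1})\oplus V$, where $V$ is the primitive part in degree $l$. Then $hV=0$, and $\dim V$ is as large as we wish. Step 1 deals with degrees below $l$. The part of degree $l$ is
$$\cH^l\oplus W\oplus V,\qquad W=\bigoplus_{t\ge1}h^t\cH^{l-2t}.$$
Define $\lambda$ as in Step 1 with $j=l$ and $\lambda_l=0$, except that $\lambda(h^l)=1$ if $l$ is odd. For large $\tau$, the spaces $W$ and $V$ are nondegenerate and orthogonal. By the parity assumption there is an injection $\iota:\cH^l\to V$ with nondegenerate image. Extend $\lambda$ to $\cH^l\otimes V$ by $\lambda(uy)=\tau'\lambda(\iota(u)y)$. The Schur complement on $\cH^l$ is $-\tau'^2\lambda(\iota(u)\iota(u'))+O(1)$, which is nondegenerate for large $\tau'$.

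{\it Step 3.} The Poincar\'e polynomial satisfies $P_X(t)^2\equiv P_X(t^2)$ mod $2$. So $X\times X$ has even odd Betti numbers, and so does its product with any closed K\"ahler manifold. Take
$$Y'=X\times Y_1\times\dots\times Y_n\times\CP^n,$$
choosing the degrees of $Y_1,Y_2,\dots$ large in turn, and let $c$ be the hyperplane class of $\CP^n$. By Steps 1 and 2, $H^*(Z)$ is $n$-good for both choices of $Z$. Multiplication by $c^{d-l}$ is injective on $H^{2l}(Z)$, so $\lambda_l=\mu(c^{d-l}\,\cdot\,)$ for some $\mu$. Thus each of the Zariski open conditions in \eqref{E:G} is nonempty.
\end{proof}

\subsection{The Forms of a Generic Centre}

Let $\cP_d(Z)$ be the affine space of pairs $(\mu,s)$ with
$$\mu\in H_{2d}(Z),\qquad s\in1+H^2(Z)+H^4(Z)+\dots+H^{2d}(Z).$$
Terms of degree above $2d$ are always discarded. In this subsection $Z$ is as in Lemma \ref{L:aux}, $d\ge1$ and $k=n-d\ge2$. Put $G^l=H^l(Z)$ for $l\le d$ and $G^l=c^{l-d}H^{2d-l}(Z)$ for $l>d$. Condition \eqref{E:G} says that $\mu$ pairs $G^l$ perfectly with $G^{2d-l}$. Define
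$$G_i=\bigoplus_{j=1}^{k-1}G^{i-2j},\qquad\Psi_i(x,x')=\mu\big((1+\go)^{n-i}s\,xx'\big)\quad\text{on }H^i(X)\oplus G_i\subset H^*(Z).$$
Call $(\mu,s)$ {\it regular} if \eqref{E:G} holds and $\Psi_i$ is nondegenerate on $G_i$ for all $i<n$. Let $R_i(\mu,s)$ be the Schur complement on $H^i(X)$. It is a rational function on $\cP_d(Z)$. Replacing $\mu$ by $t\mu$, $t\ne0$, preserves regularity and multiplies $R_i$ by $t$.

\begin{lemma}\label{L:regular}
A generic pair is regular. Let $(\mu,s)$ be regular, and let $\psi:M^{2d}\to Z$ be a map with $\psi_*[M]=\mu$ which induces isomorphisms on $H^l$ for $l<d$. Then $(M,\psi^*s)$ is regular and $R_i(M)=R_i(\mu,s)$.
\end{lemma}

\begin{proof}
Assume \eqref{E:G}. The quotient of $H^*(Z)$ by the kernel of the pairing $\mu(uu')$ is a Poincar\'e duality algebra. It is isomorphic to $\bigoplus G^l$ as a graded space, and $c$ has the hard Lefschetz property on it. For given $i$, choose $s=(1+c)^{n-i}(1+\go)^{i-n}$. Then $\Psi_i$ is nondegenerate on $G_i$ by \eqref{E:product}. So each open condition in the definition of regularity is nonempty.

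The map $\psi^*$ is injective on $G^l$. It maps $G^l$ onto $H^l(M)$ for $l<d$, and hence for $l>d$ by duality. Thus $H^*(M)=\psi^*H^*(Z)\oplus V$, where $V\subset H^d(M)$ is the orthogonal complement of the subalgebra $\psi^*H^*(Z)\cong\bigoplus G^l$. If $V$ occurs in $U^i_M$, it splits off orthogonally and carries the intersection form, which is nondegenerate. What remains is the form $\Psi_i$ of the pair $(\mu,s)$.
\end{proof}

\begin{remark}
In this lemma and the definitions it uses, $n$ enters only as an integer with $n\ge d+2$. We shall once apply the lemma with $(n-1,d-1)$ in place of $(n,d)$.
\end{remark}

\begin{lemma}\label{L:rank}
Let $2d\le n$ and $i<n$, and let $Q$ be a $(-1)^i$-symmetric form on $H^i(X)$. For generic $(\mu,s)\in\cP_d(Z)$, the nullity of $Q-R_i(\mu,s)$ is at most that of $Q$. Moreover, it is
\begin{enumerate}
\item[(a)] smaller than that of $Q$, if $i=2d$ and $Q$ is degenerate;
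\item[(b)] zero, if $i=2d-1\ge3$ and $b_i(X)$ is even;
\item[(c)] at most $\delta(X)$, if $i=d=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By semicontinuity it is enough to check each claim at one pair where $R_i$ is defined. For all but finitely many $t$, the rank of $Q-tR_i$ is at least the rank of $Q$ and at least the rank of $R_i$. This gives the first claim. It also gives (c), where $G_1=0$ and $R_1(v,v')=\mu(vv')$.

(a) Here $G_i=G^0\oplus G^2\oplus\dots\oplus G^{2d-2}$. Take $\mu$ satisfying \eqref{E:G} and nonzero on $\ker Q$, and choose $s$ with $(1+\go)^{n-i}s=1+c^d$. Then $G^2\oplus\dots\oplus G^{2d-2}$ is nondegenerate and orthogonal to $H^i(X)\oplus G^0$. Hence $R_i(v,v')=-\mu(v)\mu(v')/\mu(c^d)$, and the kernel of $Q-R_i$ is $\ker Q\cap\ker\mu$.

(b) Here $G_i=G^1\oplus G^3\oplus\dots\oplus G^{2d-3}$. Assume \eqref{E:G} and choose $s$ with $(1+\go)^{n-i}s=1+c^{d-1}$. Then $G^3\oplus\dots\oplus G^{2d-3}$ splits off in the same way. Up to sign, $R_i$ is the pull-back of the form dual to $\beta(u,u')=\mu(c^{d-1}uu')$ under
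$$\pi_\mu:H^{2d-1}(X)\to H^1(Z)^*,\qquad v\mapsto\mu(v\,\cdot\,).$$
It suffices to find one $\mu$ for which both $\beta$ and this pull-back are nondegenerate, since a generic $\mu$ then has these properties as well as \eqref{E:G}.

Start with any $\mu$ for which $\beta$ is nondegenerate, and write $Z=X\times Y$. Since $d\ge2$, we can change $\mu$ freely on $H^{2d}(X)\oplus\big(H^{2d-1}(X)\otimes H^1(Y)\big)$ without changing $\beta$. So $\pi_\mu$ can be made any map into the annihilator of $H^1(X)$. On this annihilator the dual form has rank at least $b_1(Y)-b_1(X)\ge b_i(X)$. As $b_i(X)$ is even, we can choose $\pi_\mu$ injective with nondegenerate image.
\end{proof}

\subsection{Realizing Generic Pairs}

The next lemma is standard, and its method goes back to Thom; compare \cite{Le,BV}.

\begin{lemma}\label{L:chern}
For a finite complex $Z$ and $r\ge1$ there is $q\ge1$ such that, for all $y_j\in H^{2j}(Z;\Z)$, $1\le j\le r$, some complex bundle of rank $r$ has Chern classes $c_j=qy_j$.
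\end{lemma}

\begin{proof}
The Chern classes give a rational equivalence $BU(r)\to K=\prod_{j\le r}K(\Z,2j)$, whose fibre has finite homotopy groups. The algebra $H^*(K;\Z/p)$ is generated by Steenrod operations on the fundamental classes, so the self-map of $K$ given by multiplication by $p$ kills it in positive degrees. By induction on the order of the group, every class of positive degree with finite coefficients is killed by some multiplication map. Killing the obstructions one at a time, we find $q$ such that multiplication by $q$ lifts to $BU(r)$ over the $(\dim Z)$-skeleton of $K$.
\end{proof}

Now let $Y'$ be any closed connected symplectic manifold, possibly a point. Put
$$Y=Y'\times T^2,\qquad Z=X\times Y,\qquad Z'=X\times Y'\times\{pt\},$$
and let $\phi\in H^2(Z)$ be dual to $Z'$. When $2d=n$ we need three polynomials on $\cP_d(Z)$. The first, $A$, is the self-intersection number of the image of $\mu$ in $H_n(X)$. The others are $C=\mu(s^{-1})$ and $D=\mu(\phi s^{-1})$.

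\begin{proposition}\label{P:immersed}
Let $2\le2d\le n$. For a Zariski dense set of pairs $(\mu,s)\in\cP_d(Z)$ there is a closed submanifold $M^{2d}\subset Z$ such that:
\begin{enumerate}
\item the pull-back of the form $\go$ from $X$ to $M$ is symplectic;
\item $M\to Z$ is $d$-connected, $[M]=\mu$ and $s|_M=c(TM)/c(TX)$;
\item if $2d=n$, then $M$ meets $Z'$ transversely in a symplectic submanifold $F\subset M$, the map $F\to Z'$ is $(d-1)$-connected, and $A,D>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a rational symplectic form $\go'$ close to $\go$, with a compatible almost complex structure which is tamed by $\go$. Choose rational almost K\"ahler structures on $Y'$ and $T^2$. Give $Z$ the product structure, scaled so that it has a prequantum line bundle $L$. Let $\dim Y=2m$ and $r=m+k$, where $k=n-d$. For a bundle $E$ of rank $r$, put $E_N=E\otimes L^N$. Norms refer to the metric multiplied by $N$.

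We use \cite[Theorem 1.1]{Au01}. It says that an asymptotically holomorphic sequence of sections of $E_N$ has an arbitrarily small asymptotically holomorphic perturbation whose jets are, for large $N$, uniformly transverse to a given asymptotically holomorphic finite Whitney stratification of the holomorphic jet bundle. Uniform transversality survives small perturbations, so the theorem can be applied repeatedly.

First take sections over $Z'$ which are uniformly transverse to zero. Extend them to $Z$, using parallel transport in $E$ and a Gaussian peak section on $T^2$. Next perturb them to be uniformly transverse to zero on $Z$. Finally, in the bundle $E_N\oplus(T^{*1,0}Z\otimes E_N)$ of $1$-jets, consider
$$S^j=\{(\sigma_0,\sigma_1):\ \sigma_0=0,\ \dim_{\mathbb C}\ker(\sigma_1|_{TY})=j\},\qquad1\le j\le m.$$
In product Darboux coordinates and asymptotically holomorphic frames, these are the strata of one fixed determinantal Whitney stratification. So they are asymptotically holomorphic, just as in \cite[Proposition 3.1]{Au01}. The complex codimension of $S^j$ is
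$$r+j(k+j)\ge m+2k+1>m+n=\dim_{\mathbb C}Z.$$
Uniform transversality to these strata therefore means staying a uniform distance away from them. A third perturbation gives sections $\sigma$ with $|\partial\sigma(w)|\ge\eta|w|$ for $w\in TY$ along $M=\sigma^{-1}(0)$, where $\eta>0$ does not depend on $N$.

Since $\partial\sigma$ is bounded, the projection $\ker\partial\sigma\to TX$ is uniformly injective along $M$. It is complex linear, so $\go$ tames $\ker\partial\sigma$ uniformly. The bundle $TM$ is $O(N^{-1/2})$-close to $\ker\partial\sigma$. Hence (1) holds for large $N$, and $TM\oplus E_N\cong TZ$ along $M$ as complex bundles. The same argument shows that $F$ is symplectic. The connectivity statements are the hyperplane theorem of \cite{Au97}: the inclusion of such a zero set of dimension $2d$ is $d$-connected. Thus (2) holds with
\begin{equation}\label{E:pair}
\mu=PD\,c_r(E_N),\qquad s=c(TY)/c(E_N).
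\end{equation}
Now $c_j(E_N)=\binom rjN^jc_1(L)^j+O(N^{j-1})$. So if $2d=n$, then $A$ and $D$ are polynomials in $N$ with positive leading terms, of degrees $2r$ and $r+d-1$. This completes (3).

Suppose a polynomial vanishes on all the pairs so obtained. For fixed $E$, the pair \eqref{E:pair} is polynomial in $N$, so our polynomial also vanishes on the pair with $N=0$. Since $r>d$, Lemma \ref{L:chern} shows that those pairs are Zariski dense as $E$ varies. Hence the polynomial is zero.
\end{proof}

By (1), $M\to X$ is a symplectic immersion. If $2d<n$, a small perturbation makes it a connected centre, disjoint from any given submanifolds of dimension at most $n$. If $2d=n$ there are double points, and we remove them by changing $M$. For $D\ne0$ and $e\in\R$ put
$$\Gamma_e(\mu,s)=\Big(e\mu,\ s\big(1-\tfrac{eA-C}{D}\,\phi\big)\Big).$$
Let $\mu'\in H_{2d-2}(Z')$ be the image of $\mu\cap\phi$. The map $(\mu,s)\mapsto(\mu',s|_{Z'})$ is an affine surjection $\cP_d(Z)\to\cP_{d-1}(Z')$.

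\begin{proposition}\label{P:embedded}
Let $2d=n$, and let $(\mu,s)$ be as in Proposition \ref{P:immersed}. For every large multiple $e$ of $2D$ there is a connected centre $M_e^{2d}\subset X$ such that:
\begin{enumerate}
\item $b_1(M_e)\equiv b_1(Z)$ mod $2$;
\item if $Y'$ is as in Lemma \ref{L:aux}, $\Gamma_e(\mu,s)$ is regular, and $(\mu',s|_{Z'})$ is regular for $(n-1,d-1)$, then $M_e$ is regular and $R_i(M_e)=R_i(\Gamma_e(\mu,s))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $d\ge2$ and that $A,C,D$ are integers. Let $M'\to M$ be induced by a connected $e$-fold cover of $T^2$. The map $M'\to Z$ induces isomorphisms on real cohomology below degree $d$ and sends $[M']$ to $e\mu$. Also $\pi_1(M')\to\pi_1(X)$ is onto. Choose a lift of $F$. It is dual to $\phi/e$ and has a symplectic product neighbourhood $F\times\Delta$, with $\Delta$ a disc.

Replace $\Delta$ by a surface $\Sigma$ with the same boundary collar, the same area, and genus
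$$g=e(eA-C)/2D.$$
This gives a closed symplectic manifold $M_e$. Collapsing $\Sigma$ to $\Delta$ gives a map $M_e\to M'$ of degree one. As the areas agree, the symplectic class of $M_e$ is the pull-back of $\go$. The Euler number of $T\Sigma$ relative to the framing of $\Delta$ is $-2g$. Hence $c(TM_e)/c(TX)$ is the pull-back of $s(1-2g\phi/e)$, the second entry of $\Gamma_e(\mu,s)$.

We now embed $M_e$. The Stiefel manifold of unitary $d$-frames in $\mathbb C^{2d}$ is $2d$-connected, so $M_e\to X$ is covered by a symplectic bundle monomorphism. By the Smale--Hirsch theorem, this is homotopic to the differential of an immersion with transverse double points. The normal Euler number of the immersion is $eC+2gD=e^2A$, which is the self-intersection number of its homology class. So its double points have algebraic sum zero. Since $M_e$ is connected, $\pi_1(M_e)\to\pi_1(X)$ is onto and $2d\ge4$, the Whitney trick gives a regular homotopy to an embedding.

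Gromov's $h$-principle \cite[Theorem 12.1.1]{EMi} applies to an embedding of codimension at least $4$ which preserves the symplectic class, and whose differential is homotopic through monomorphisms to a symplectic one. It says that such an embedding is isotopic to an isosymplectic embedding. This makes $M_e$ a centre.

Comparing $M_e$ and $M'$ relative to their common part gives
$$H^*(M_e)=H^*(M')\oplus\big(H^{*-1}(F)\otimes H^1(\Sigma,\partial\Sigma)\big).$$
This proves (1). The two summands are orthogonal $H^*(M')$-modules, and $H^*(M')$ acts on the second by restriction to $F$, where $\phi$ vanishes. So the form $\Psi_i$ of $M_e$ is an orthogonal sum of two forms. The first is that of $M'$ with the class $s(1-2g\phi/e)$. The second is, up to sign, the tensor product of the intersection form of $\Sigma$ with
$$\int_F(1+\go)^{n-i}s\,yy'\quad\text{on }\bigoplus_{j=1}^{k-1}H^{i-1-2j}(F).$$
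Now (2) follows from Lemma \ref{L:regular}, applied to $M'\to Z$, and to $F\to Z'$ with $(n-1,d-1,i-1)$ in place of $(n,d,i)$.
\end{proof}

\section{Removing the Kernels}\label{S:two}

\begin{proposition}\label{P:even}
Suppose $b_i(X)$ is even for all odd $i$ with $3\le i<n$. Then $X$ has a centre whose small blow-ups satisfy $\kappa_1=\delta(X)$ and $\kappa_i=0$ for $i\ne1$.
\end{proposition}

\begin{proof}
Take $Y'$ from Lemma \ref{L:aux}. The defects $\kappa_0$ and $\kappa_n$ always vanish, and $\kappa_1\ge\delta(X)$. By Lemma \ref{L:schur} it suffices to find disjoint regular connected centres $M_\alpha$ such that the form
$$Q_i'=Q_i-\sum_\alpha R_i(M_\alpha)$$
is nondegenerate for $2\le i<n$ and has nullity at most $\delta(X)$ for $i=1$.

If $n=2d$ is even, we begin with one component for the level $n-1$. Let $\mathcal U\subset\cP_d(Z)$ be the Zariski open set of regular pairs for which $Q_{n-1}-R_{n-1}$ is nondegenerate. We claim that $\mathcal U$ contains a fixed point of $\Gamma_1$. By Lemma \ref{L:rank}(b) with $Q=0$, there is a regular pair with $R_{n-1}$ nondegenerate and $A,D\ne0$. Vary its top component $s_d$. This does not change $A$ or $D$, nor $R_{n-1}$ since $n-1$ is odd, whereas $C$ is a nonconstant affine function of $s_d$. For generic $s_d$ the pair is still regular, $t=C/A$ is nonzero, and $Q_{n-1}-tR_{n-1}$ is nondegenerate. Then $(t\mu,s)$ lies in $\mathcal U$ and satisfies $A=C$, which proves the claim.

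It follows that $\Gamma_1(\mu,s)\in\mathcal U$ for generic $(\mu,s)$. Choose such a pair as in Proposition \ref{P:immersed}, with $(\mu',s|_{Z'})$ regular. Then $\Gamma_e(\mu,s)\in\mathcal U$ for all but finitely many $e$. Proposition \ref{P:embedded} gives a regular centre of dimension $n$ which makes $Q'_{n-1}$ nondegenerate.

For either parity of $n$, each remaining level $i$ has $2d<n$, where $d=\lceil i/2\rceil$. Suppose the current form $Q'_i$ is not yet as required. Proposition \ref{P:immersed} and Lemma \ref{L:regular} provide a new regular component of dimension $2d$, disjoint from the earlier ones, whose pair is generic in the sense of Lemma \ref{L:rank} for all the current forms. Adding it lowers the nullity of $Q'_i$ and raises none of the other nullities. After finitely many steps we are done.
\end{proof}

\begin{proposition}\label{P:parity}
Every $X$ has a centre, possibly empty, such that $b_i(\tX)$ is even for all odd $i$ with $3\le i<n$.
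\end{proposition}

\begin{proof}
Let $M^{2d}$ be a connected centre with $4\le2d\le n$. By duality, the sum of its odd Betti numbers is even. For odd $i$ with $2d<i<n$, the space $U^i_M$ is the whole odd cohomology of $M$, so it has even dimension. The space $U^{2d-1}_M$ omits only $H^{2d-1}(M)$, so its dimension has the parity of $b_1(M)$.

Take for $Y'$ either a point or the Kodaira--Thurston manifold, which has $b_1=3$, so that $b_1(Z)$ is odd. Propositions \ref{P:immersed} and \ref{P:embedded} give pairwise disjoint connected centres with odd $b_1$, one of each dimension $2d$ with $4\le2d\le n$. The one of dimension $2d$ changes the parity of $b_{2d-1}$ and of no higher odd Betti number below $n$. Working downwards in $d$, include it exactly when it is needed.
\end{proof}

Since $\delta$ is unchanged by blowing up, we may apply these two propositions in succession.

\begin{theorem}\label{T:two}
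Let $X$ be a closed connected symplectic manifold of dimension $2n\ge6$. At most two symplectic blow-ups turn $X$ into a manifold $\tX$ with
$$\kappa_1(\tX)=\delta(X),\qquad\kappa_i(\tX)=0\quad\text{for }i\ne1.$$
One blow-up is enough if $b_i(X)$ is even for all odd $i$ with $3\le i<n$, and so always in dimension six. In particular, at most two blow-ups make $X$ Lefschetz as soon as $\pi_1(X)$ is the fundamental group of some closed Lefschetz manifold.
\end{theorem}

\section{Examples}\label{S:examples}

To see that two blow-ups can be necessary, we need symplectic manifolds with prescribed cohomology in low degrees. We obtain them as hypersurfaces in manifolds with concave boundary. The next lemma adapts Donaldson's construction \cite{Do}, in the spirit of the open books of Giroux and Mohsen \cite{Gi}. It and Proposition \ref{P:models} serve only as tools.

\begin{lemma}\label{L:concave}
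Let $(P^{2n+2},\go)$ be a compact connected symplectic manifold with a prequantum line bundle $L$. Suppose that on a collar of $\partial P$ the bundle $L$ is trivial with connection $d-2\pi i\rho\alpha$, where $\alpha$ is a contact form on $\partial P$ and the collar coordinate $\rho>0$ increases inwards. Then the interior of $P$ contains a closed symplectic submanifold $X^{2n}$ whose inclusion is $n$-connected.
\end{lemma}

\begin{proof}
Choose a compatible $J$ which, on the collar, preserves $\xi=\ker\alpha\cap\ker d\rho$ and satisfies $d\rho\circ J=-\rho\alpha$. Fix an interior level $\rho_0$ of the collar. Norms refer to the metric multiplied by $N$. By \cite[\S2.2]{Mo} there are asymptotically holomorphic sections $\sigma_0$ of $L^N$ with $|\sigma_0|+|\partial\sigma_0|_\xi|\ge\eta$ along $\{\rho=\rho_0\}$, where $\eta>0$ is independent of $N$. After a small perturbation \cite{Au01} and decreasing $\eta$, we also have $|\sigma_0|+|\partial\sigma_0|\ge\eta$ on $P$.

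The section $e^{-2\pi N(\rho-\rho_0)}$ of $L^N$ is holomorphic on the collar. Cut it off beyond a fixed level $\rho_1>\rho_0$, where it is exponentially small, and call the result $\tau$. Put $\sigma=\sigma_0+\tau$. Then $|\dbar\sigma|+|\nabla\dbar\sigma|=O(N^{-1/2})$. We claim that $|\sigma|+|\partial\sigma|$ has a positive lower bound independent of large $N$. For $\rho\le\rho_1$, the norm $|\partial\tau|$ is comparable to $N^{1/2}|\tau|$. Fix a large constant $K$ and consider three regions.
\begin{itemize}
\item Where $|\tau|\ge KN^{-1/2}$, we have $|\partial\sigma|\ge1$, because $\partial\sigma_0$ is bounded.
\item Where $N^{-1}\le|\tau|\le KN^{-1/2}$, the distance to $\{\rho=\rho_0\}$ is $O(N^{-1/2}\log N)$. As $\partial\tau|_\xi=0$, we get $|\sigma|+|\partial\sigma|_\xi|\ge\eta/2$.
\item Where $|\tau|\le N^{-1}$, the section $\sigma$ is $C^1$-close to $\sigma_0$.
\end{itemize}
This proves the claim. So $X=\sigma^{-1}(0)$ is a symplectic submanifold. It avoids $\partial P$, where $\tau$ is large.

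Consider $\varphi=\log|\sigma|$ on $P\setminus X$. Its gradient points outwards along $\partial P$, and
$$d(d\varphi\circ J)=2\pi N\go+2\,\mathrm{Im}\,d(\dbar\sigma/\sigma).$$
At a critical point $|\partial\sigma|=|\dbar\sigma|=O(N^{-1/2})$. So $|\sigma|$ is bounded below there, and the last term is $O(N^{-1/2})$. The Hessian $H$ therefore satisfies $H(w,w)+H(Jw,Jw)<0$ for $w\ne0$, and has index at least $n+1$. After a small perturbation of $\varphi$, Morse theory builds $P$ from $X$ by attaching cells of dimension at least $n+1$.
\end{proof}

\begin{proposition}\label{P:models}
Let $B$ be obtained from $\CP^n$, $n\ge3$, by successively attaching finitely many cells of dimensions between $2$ and $n$, each either trivially or along a sphere of odd dimension at least $3$. Let $h\in H^2(B)$ extend the hyperplane class and vanish on the added $2$-spheres. Then there is a closed symplectic manifold $(X^{2n},\go)$ with an $n$-connected map to $B$ which pulls $h$ back to $[\go]$.
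\end{proposition}

\begin{proof}
We use induction, starting from $\CP^n$. Suppose $(X_0,\go_0)$ works for $B_0$ and $B=B_0\cup e^j$. Let $(S,\alpha)$ be the prequantization circle bundle of $X_0$. In $([\frac12,1]\times S,d(\rho\alpha))$, collapse the circles at $\rho=1$. The result is a symplectic disc bundle $P_0$ over $(X_0,\go_0)$ with concave boundary $S$.

The attaching map of $e^j$ lifts to $X_0$, and then to an embedded sphere in $S$. This sphere is null-homotopic or of odd dimension, so the complex bundle $TP_0$ is trivial on it. Attach a collar and a $j$-handle, framed by a complex trivialization. We obtain an almost complex manifold $P\simeq X_0\cup e^j$ with an $n$-connected map to $B$. By \cite{BEM}, the almost contact structure on $\partial P$ is homotopic to an overtwisted contact structure.

By \cite[Theorem 1.1]{EMu}, a connected almost symplectic cobordism of dimension greater than $4$ between nonempty contact manifolds, with overtwisted negative end, carries a Liouville cobordism structure. Apply this to $\overline{P\setminus P_0}$, with negative end $\partial P$ and positive end $S$. Scale the Liouville form down and insert a piece of the symplectization of $S$, so that it glues to $\rho\alpha$. Then $P$ is symplectic, with a primitive $\lambda$ on $P\setminus X_0$, and its symplectic class is the pull-back of $h$. The trivial bundle with connection $d-2\pi i\lambda$ extends across $X_0$, since $\alpha$ has period $1$ on the fibres. Lemma \ref{L:concave} now gives $X$.
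\end{proof}

The next proof sets two obstructions against each other. Parity forces the centre to have a component of small codimension. The self-intersection formula, used as in Hartshorne's proof of Barth's theorem \cite{Ha}, rules such a component out.

\begin{theorem}\label{T:one}
For $n=8$ and every $n\ge10$ there is a closed simply connected symplectic manifold $X^{2n}$ such that no blow-up of $X$ along a centre is Lefschetz, whatever the parameters on its components.
\end{theorem}

\begin{proof}
Let $p$ be the largest odd integer less than $n$. Inside $\CP^n\times(S^2_2\vee S^2_3)$, where $S^2_2$ and $S^2_3$ are two copies of the $2$-sphere, take the union of $\CP^n\times\{pt\}$, $\CP^2\times S^2_2$ and $\CP^3\times S^2_3$. Let $B$ be the wedge of this union with $S^p$, and let $X$ be given by Proposition \ref{P:models}. Below degree $n$, the only odd cohomology of $X$ is $H^p(X)=\R$. The even cohomology in that range is generated by $\go$ and two classes $w_2,w_3$ of degree $2$, with
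$$w_kw_l=0,\qquad\go^kw_k\ne0,\qquad\go^{k+1}w_k=0 .$$
Consequently
\begin{equation}\label{E:kill}
w_k\cdot H^j(X)=0\qquad\text{for even }j\text{ with }2k+2\le j\le2n-2k-4 .
\end{equation}
This is clear for $j<n$. For $j\ge n$ it follows from the case $2n-2-j$ by duality.

Suppose that a blow-up $\tX$, along a centre with components $M_\alpha$, is Lefschetz. For odd $i<p$, the nondegenerate skew form $\tilde Q_i$ is an orthogonal sum over the spaces $U^i_{M_\alpha}$, so each of them has even dimension. By induction, $b_l(M_\alpha)$ is even for all odd $l<p-2$. Since $b_p(\tX)=1+\sum\dim U^p_{M_\alpha}$ is even, some component $M^{2d}$ has $b_{p-2}(M)$ odd. Duality on $M$ gives $d\ge p-2$. Equality is impossible, as the middle intersection form would then be skew and of odd rank. So $k=n-d\le n-p+1$. Thus $k=2$, or else $k=3$ and $n$ is odd. In both cases $n\ge3k+2$.

Let $\iota:M\to X$ be the inclusion, let $t=\iota_*1\in H^{2k}(X)$, and put $v=\go^kw_k\ne0$. The coefficient $b$ of $\go^k$ in $t$ is nonzero, because $M$ has positive volume. We have $tw_k=bv$. Hence $v$ restricts to zero on all the other components, since they are disjoint from $M$.

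The summands of $U^{2k+2}_M$ are the spaces $H^l(M)$ with $l$ even and $4\le l\le2k$. For $u$ in one of them, the self-intersection formula $\iota^*\iota_*u=t|_M\,u$ gives
$$b\,v|_M\,u=\iota^*(w_k\,\iota_*u)=0 .$$
The last equality is \eqref{E:kill}, as $2k+4\le\deg\iota_*u\le4k\le2n-2k-4$. Also $v\cdot H^{2k+2}(X)=0$ by \eqref{E:kill}. So $f^*v$ is a nonzero class whose product with all of $H^{2k+2}(\tX)$ vanishes. As $2k+2<n$, we get $\kappa_{2k+2}(\tX)>0$, a contradiction.
\end{proof}

\begin{remark}
We have not determined whether two blow-ups can be necessary in dimensions $8$, $10$, $12$, $14$ and $18$.
\end{remark}

In the last two examples $X$ is simply connected and has no odd cohomology below degree $n$. So one blow-up makes it Lefschetz, by Theorem \ref{T:two}. They show what the centre must be allowed to be.

\begin{example}\label{X:components}
Apply Proposition \ref{P:models} to the wedge of $\CP^n$ with $q$ copies of $S^2$. Then $H^2(X)$ has a $q$-dimensional subspace whose product with $H^2(X)$ is zero. A centre with $q'$ components raises $b_2$ by $q'$, so $\kappa_2(\tX)\ge q-q'$. Thus, in each dimension $2n\ge6$, there is no uniform bound on the number of components needed.
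\end{example}

\begin{example}\label{X:centres}
Apply Proposition \ref{P:models} to $\CP^n\vee\CP^3$ with $n\ge7$. There is $w\in H^2(X)$ with $\go w=0$ and $w^3\ne0$. On a Lefschetz submanifold of dimension at least $6$, multiplication by $\go$ is injective on $H^2$, so $w$ restricts to zero. Hence $w^3$ restricts to zero on every Lefschetz submanifold. By \eqref{E:formula}, every blow-up of $X$ along a centre with Lefschetz components has $\kappa_6>0$.
\end{example}

\end{document}
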